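\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathrm R}}
\def\WW{{\mathrm W}}
\def\Rc{{\mathrm {Rc}}}
\def\SS{{\mathrm S}}
\def\Id{{\mathrm {Id}}}
\def\ad{{\mathrm {ad}}}
\def\mm{{\mathfrak m}}
\def\kk{{\mathfrak k}}

\begin{document}

\title[Harmonic Weyl Curvature and Partial Positivity]{Rigidity of Harmonic Weyl Curvature under Partial Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a closed $n$-manifold with harmonic Weyl curvature is locally symmetric or conformal to a spherical space form, provided that it is weakly PIC1 or that its curvature operator is $\frac{2(n-1)}{3}$-nonnegative. The first condition covers quarter-pinched metrics. The second improves theorems of Tran and Petersen--Wink and answers a question of Li and Petersen. In dimension six, nonnegative isotropic curvature already forces local symmetry or local conformal flatness. The proofs rest on a degenerate elliptic equation on the frame bundle and on the block structure that the Codazzi equation imposes on the curvature operator.
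\end{abstract}
\maketitle
\tableofcontents

\section{\textbf{Introduction}}
Throughout, $(M^n,g)$ is a connected Riemannian manifold with $n\geq 4$. We write $\RR$ for its curvature tensor, $\WW$ for the Weyl part, and $\Rc$ and $\SS$ for the Ricci and scalar curvatures. The metric has \emph{harmonic Weyl curvature} if $\WW$ is divergence free, and \emph{harmonic curvature} if in addition $\SS$ is constant. Einstein, locally symmetric and locally conformally flat metrics all have harmonic Weyl curvature. We ask how little positivity is needed to force such a metric into one of the last two classes.

S. Tachibana \cite{tachibana} proved that a closed manifold with harmonic curvature and nonnegative curvature operator is locally symmetric. H. Tran \cite[Theorem 1.1]{tran} removed the assumption on $\SS$: harmonic Weyl curvature and nonnegative curvature operator imply that the metric is locally symmetric or locally conformally flat. The positivity assumption in these theorems has been relaxed in two directions.

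The first uses the eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$ of the curvature operator. The operator is \emph{$k$-nonnegative} if
\[\Sigma_k(\RR)= \lambda_1+\dots+\lambda_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\lambda_{\lfloor k\rfloor+1}\geq 0,\]
a condition that weakens as $k$ grows. P. Petersen and M. Wink \cite{pw22} extended Tran's theorem to $k=\lfloor\frac{n-1}{2}\rfloor$; see also \cite{pw21, cmr, bg}. Recently X. Li and P. Petersen \cite{lp} reached $k=\frac{2(n-1)}{3}$ for Einstein metrics. They obtained the same threshold for harmonic curvature when $n\leq 341$, and left the higher dimensions open.

The second uses isotropic curvature. The metric is \emph{weakly PIC} if its isotropic curvature is nonnegative, and \emph{weakly PIC1} if $M\times\mathbb{R}$ is weakly PIC. M. Micallef and M. Wang \cite{mw} treated weakly PIC four-manifolds with harmonic Weyl curvature. In higher dimensions, S. Brendle \cite{brendle} showed that closed weakly PIC Einstein manifolds are locally symmetric. We know of no earlier result for harmonic Weyl curvature and $n\geq5$ under PIC1, or even under pointwise quarter-pinching.

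Our main result advances both directions.

\begin{theorem}
\label{main}
Let $(M^n,g)$, $n\geq 4$, be closed with harmonic Weyl curvature. Assume that either
\begin{itemize}
\item[(a)] $(M,g)$ is weakly PIC1, or
\item[(b)] the curvature operator is $\frac{2(n-1)}{3}$-nonnegative at every point.
\end{itemize}
Then $(M,g)$ is locally symmetric or conformally diffeomorphic to a spherical space form.
\end{theorem}

\begin{remark}
A nonnegative curvature operator satisfies both (a) and (b). For $n\geq 5$ neither condition implies the other, and the constant in (b) is the largest for which the Bochner term of $\WW$ has a sign; see Section \ref{appendix}.
\end{remark}

\begin{remark}
Condition (a) holds if the complex sectional curvature is nonnegative, in particular if $g$ is weakly $1/4$-pinched in the pointwise sense \cite{book}. By \cite{cw}, it also holds if the curvature operator of the second kind is $\frac{10}{3}$-nonnegative. For $5\leq n\leq 12$ this goes beyond the thresholds of H. Fu and Y. Lu \cite{fl}, whose method does not apply when $n=6$. For larger $n$ their threshold exceeds $\frac{10}{3}$.
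\end{remark}

Part (b) of the next statement settles the dimensions left open in \cite{lp}.

\begin{corollary}
\label{harmonic}
A closed manifold of dimension $n\geq4$ with harmonic curvature which satisfies (a) or (b) is locally symmetric.
\end{corollary}

In dimension six we obtain the full analogue of the theorem of Micallef and Wang.

\begin{theorem}
\label{six}
A closed weakly PIC six-manifold with harmonic Weyl curvature is locally symmetric or locally conformally flat.
\end{theorem}

\begin{remark}
We do not settle the weakly PIC case for $n=5$ or $n\geq 7$. Proposition \ref{special} reduces it to holonomy $SO(n)$. In odd dimensions, Subsection \ref{odd} shows that the Bochner term can have the wrong sign.
\end{remark}

Two ingredients enter the proofs. The first is the following inequality, which Li and Petersen proved for Einstein metrics.

\begin{theorem}
\label{bochner}
If $(M^n,g)$, $n\geq 4$, has harmonic Weyl curvature and $k=\frac{2(n-1)}{3}$, then
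\[\tfrac12\Delta|\WW|^2\geq |\nabla \WW|^2+3\,\Sigma_k(\RR)\,|\WW|^2.\]
\end{theorem}

Their argument needs the eigenvalues of $\RR$ and of $\WW$ to be in the same order, which fails without the Einstein condition. However, by a theorem of A. Derdzi\'nski and C.-L. Shen \cite{ds}, the two operators split into common blocks, and the orders agree within each block. We observe that Lie brackets between different blocks are so small that the order between blocks is irrelevant.

The second ingredient, Theorem \ref{frame}, is an equation for the sectional curvature of $\WW$, regarded as a function on the frame bundle. Its right-hand side is a sum of squares, and the operator on the left is degenerate elliptic exactly when $g$ is weakly PIC1. Hence the maximum set is invariant under parallel transport, and holonomy theory finishes the proof. Replacing two-planes by complex structures gives Theorem \ref{six}. The study of extremal planes of an Einstein metric goes back to M. Berger \cite{berger}, and A. Gray \cite{gray} used an operator of a similar kind on the sphere bundle of a K\"ahler manifold. The combination of Bony's maximum principle with holonomy comes from \cite{bs, brendle}, and the use of adjoint orbits is in the spirit of \cite{wilking}.

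Section \ref{prelim} fixes conventions, and Section \ref{identities} derives the equations for $\WW$. The rigidity theorems are proved in Section \ref{rigidity}. The Appendix contains algebraic examples that delimit the hypotheses.

\section{\textbf{Preliminaries}}
\label{prelim}

\subsection{Algebraic curvature}
We use the following conventions.
\begin{itemize}
\item $\{e_i\}$ is an orthonormal basis, and $\RR_{ijij}$ is a sectional curvature.
\item $\wedge^2=\wedge^2\mathbb{R}^n$ has the orthonormal basis $\{e_i\wedge e_j\}_{i<j}$. It is identified with $\mathfrak{so}(n)$ by $(x\wedge y)v=\langle x,v\rangle y-\langle y,v\rangle x$. Then $[X,x\wedge y]=Xx\wedge y+x\wedge Xy$, and $\ad_X$ is skew-adjoint.
\item An algebraic curvature tensor $T$ is also viewed as a symmetric form, or operator, on $\wedge^2$. Its Hilbert--Schmidt norm is $|T|$.
\item Tensors, including $g$, are extended complex multilinearly. A complex subspace is \emph{isotropic} if $g$ vanishes on it.
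\end{itemize}
With $\circ$ the Kulkarni--Nomizu product and $A$ the Schouten tensor,
\[\RR=\WW+A\circ g,\qquad A=\frac{1}{n-2}\Big(\Rc-\frac{\SS}{2(n-1)}g\Big).\]
As an operator, $A\circ g$ sends $x\wedge y$ to $Ax\wedge y+x\wedge Ay$. For $X\in\wedge^2$ set
\[(D_XT)(\xi,\zeta)=T([X,\xi],\zeta)+T(\xi,[X,\zeta]).\]
The operator $D_X$ is skew-adjoint. If $\{E_\alpha\}$ is an orthonormal basis of $\wedge^2$ and $B$ is a symmetric form on $\wedge^2$, put
\[\mathcal K_B=-\frac12\sum_{\alpha,\beta}B(E_\alpha,E_\beta)D_{E_\alpha}D_{E_\beta}.\]
The algebraic Weyl tensors form an irreducible $O(n)$-module $\mathfrak W$ \cite[Chapter 1.G]{besse}, of highest weight $(2,2,0,\dots,0)$. Its Casimir eigenvalue is $4(n-1)$ (see also \cite{pw21}), so for $W\in\mathfrak W$,
\begin{equation}
\label{casimir}
\mathcal K_{\Id}W=2(n-1)W,\qquad \sum_\alpha|D_{E_\alpha}W|^2=4(n-1)|W|^2.
\end{equation}

\subsection{Curvature conditions}
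For an orthonormal four-frame, let $Z=(e_1+ie_2)\wedge(e_3+ite_4)$. Then
\begin{equation}
\label{pic}
\RR(Z,\bar Z)=\RR_{1313}+\RR_{2323}+t^2(\RR_{1414}+\RR_{2424})-2t\RR_{1234}.
\end{equation}
Weakly PIC means that (\ref{pic}) is nonnegative for all frames when $t=1$. Equivalently, $\RR(z\wedge w,\bar z\wedge\bar w)\geq0$ whenever $z,w$ span an isotropic plane. Weakly PIC1 means that (\ref{pic}) is nonnegative for all frames and all $t\in[0,1]$; see \cite[Chapter 7]{book}.

A nonzero complex vector $w$ can be multiplied by a scalar so that its real and imaginary parts are orthogonal, of lengths $1$ and $t\leq 1$. So weakly PIC1 is equivalent to the condition that, in every orthonormal basis,
\begin{equation}
\label{pic1}
\RR(z\wedge w,\bar z\wedge\bar w)\geq0\quad\text{for } z=e_1\pm ie_2,\ \ w\in\mathrm{span}_{\mathbb C}\{e_3,\dots,e_n\}.
\end{equation}

Each of (a) and (b) implies $\Rc\geq0$. For (a), take $t=0$ in (\ref{pic}) and sum. For (b), note that $\Rc_{11}\geq\Sigma_{n-1}(\RR)\geq0$.

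\subsection{Harmonic Weyl curvature}
The tensor $\WW$ is divergence free if and only if $A$ is a Codazzi tensor, that is, $\nabla A$ is totally symmetric. In that case $\WW$ satisfies the second Bianchi identity \cite[Section 3.1]{tran}. Harmonic curvature is equivalent to $\Rc$ being Codazzi. We will use the following results.

\begin{lemma}[Derdzi\'nski--Shen {\cite{ds}; \cite[16.14]{besse}}]
\label{blocks}
Let $V,V'$ be eigenspaces, possibly equal, of a Codazzi tensor at a point. Then $V\wedge V'$ is invariant under the curvature operator.
\end{lemma}

\begin{lemma}
\label{lcf}
Let $(M^n,g)$, $n\geq3$, be closed and locally conformally flat with $\Rc\geq0$. Then it is locally symmetric or conformally diffeomorphic to a spherical space form. If $\SS$ is constant, it is locally symmetric.
\end{lemma}
\begin{proof}
This is well known. By \cite{cg}, the universal cover is compact or splits as $\mathbb R\times N$. In the first case it is conformal to $S^n$ by \cite{kuiper}. The deck group is then a finite group of conformal maps, hence conjugate into $O(n+1)$. If $\SS$ is constant, $g$ has constant curvature by \cite{obata}.

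In the second case let $e$ be a unit vector along $\mathbb R$. Since $\RR=A\circ g$ and $\RR(e,\cdot,\cdot,\cdot)=0$, we have $A=-A(e,e)g$ on $TN$ and $A(e,TN)=0$. The Codazzi equation then makes $A(e,e)$ constant along $N$. So $N$ has constant curvature.
\end{proof}

\section{\textbf{Equations for the Weyl Tensor}}
\label{identities}
In this section $(M,g)$ has harmonic Weyl curvature and need not be closed.

\subsection{The Laplacian}
The next formula is a form of the known Bochner identity \cite{tran,pw22}. We derive it to fix the signs.

\begin{lemma}
\label{laplace}
We have $\Delta\WW=\mathcal K_{\RR}\WW$.
\end{lemma}
\begin{proof}
Let $\{\eta_a\}$ be an orthonormal eigenbasis of $\RR$ with eigenvalues $\lambda_a$, and write $D_a=D_{\eta_a}$. The Ricci identity reads
\[\nabla_m\nabla_i\WW-\nabla_i\nabla_m\WW=D_{\RR(e_m\wedge e_i)}\WW=-\sum_a\lambda_a\langle e_m,\eta_ae_i\rangle D_a\WW.\]
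Using the second Bianchi identity, and then the vanishing of the divergence,
\begin{align*}
\Delta\WW_{ijkl}&=\sum_m\big(\nabla_m\nabla_i\WW_{mjkl}+\nabla_m\nabla_j\WW_{imkl}\big)\\
&=-\sum_a\lambda_a(D_a\WW)\big([\eta_a,e_i\wedge e_j],e_k\wedge e_l\big).
\end{align*}
Both $\Delta\WW$ and $D_a\WW$ are symmetric forms on $\wedge^2$. Symmetrizing in $(ij)$ and $(kl)$ gives $\Delta \WW=-\frac12\sum_a\lambda_aD_aD_a\WW$.
\end{proof}

\subsection{An equation on the frame bundle}
Fix $\omega\in\wedge^2$ of one of two types:
\begin{itemize}
\item[(I)] $\omega=e_1\wedge e_2$. Put $c=1$.
\item[(II)] $n$ is even and $\omega=e_1\wedge e_2+\dots+e_{n-1}\wedge e_n$. Put $c=2$.
\end{itemize}
In both cases the eigenvalues of $\ad_\omega$ are $0$ and $\pm ci$. Let $\kk=\ker\ad_\omega$ and $\mm=\kk^\perp$. Then $J=c^{-1}\ad_\omega$ is an orthogonal complex structure on $\mm$. Its $i$-eigenspace is
\[\mm^+=(e_1-ie_2)\wedge\mathrm{span}_{\mathbb C}\{e_3,\dots,e_n\}\ \text{ in case (I)},\qquad \mm^+=\wedge^2V^+\ \text{ in case (II)}.\]
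Here $V^+\subset\mathbb C^n$ is the $i$-eigenspace of $\omega$, an isotropic subspace of dimension $n/2$.

The restriction to $\mm$ of a symmetric form $T$ splits orthogonally as $T'+T''$, where
\[T'(X,X)=\tfrac12\big(T(X,X)+T(JX,JX)\big)=\tfrac12T(X-iJX,X+iJX).\]
The form $T''$ agrees with $T$ on $\mm^+\times\mm^+$ and vanishes on $\mm^+\times\overline{\mm^+}$. So for a unitary basis $\{Z_p\}$ of $\mm^+$,
\begin{equation}
\label{pairing}
\langle T'',U''\rangle=2\,\mathrm{Re}\sum_{p,q}T(Z_p,Z_q)\overline{U(Z_p,Z_q)}.
\end{equation}

The Schouten tensor drops out of the following pairing, which is why no Einstein condition is needed.

\begin{lemma}
\label{square}
In both cases, $\langle\RR'',\WW''\rangle=|\WW''|^2$.
\end{lemma}
\begin{proof}
We must show that $\langle(A\circ g)'',\WW''\rangle=0$. In case (II), $g$ vanishes on $V^+$, so $A\circ g$ vanishes on $\mm^+\times\mm^+$.

In case (I), take $Z_p=z\wedge e_p$ for $p\geq3$, with $z=(e_1-ie_2)/\sqrt2$. Then $(A\circ g)(Z_p,Z_q)=A(z,z)\delta_{pq}$. Since $\WW$ is trace free,
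\[\sum_{p\geq3}\WW(Z_p,Z_p)=-\WW(z,e_1,z,e_1)-\WW(z,e_2,z,e_2)=\tfrac12\WW_{1212}-\tfrac12\WW_{1212}=0.\]
Now apply (\ref{pairing}).
\end{proof}

Let $P$ be the bundle of orthonormal frames $u:\mathbb R^n\to T_xM$. Pulling back by $u$, we regard $\RR$ and $\WW$ as functions on $P$ with values in the algebraic curvature tensors. Let $H_1,\dots,H_n$ be the standard horizontal vector fields. For $X\in\wedge^2$, let $X^*$ be the vertical field that generates $u\mapsto ue^{tX}$. Choose the basis $\{E_\alpha\}$ adapted to $\kk\oplus\mm$.

\begin{theorem}
\label{frame}
There is a smooth vector field $Y$ on $P$ such that the function $f=\WW(\omega,\omega)$ satisfies
\begin{equation}
\label{frameeq}
\sum_{i}H_iH_if+\frac12\sum_{E_\alpha,E_\beta\in\mm}\RR'(E_\alpha,E_\beta)\,E_\alpha^*E_\beta^*f+Yf=c^2|\WW''|^2.
\end{equation}
\end{theorem}
\begin{proof}
We have $\sum_iH_iH_if=(\Delta\WW)(\omega,\omega)$ and $X^*X^*f=(D_XD_X\WW)(\omega,\omega)$. So Lemma \ref{laplace} gives
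\begin{equation}
\label{full}
\sum_iH_iH_if+\frac12\sum_{\alpha,\beta}\RR(E_\alpha,E_\beta)E_\alpha^*E_\beta^*f=0.
\end{equation}
If $E\in\kk$, then $E^*f\equiv0$. Hence the terms with $E_\beta\in\kk$ vanish. For $E_\alpha\in\kk$ and $E_\beta\in\mm$, we get $E_\alpha^*E_\beta^*f=[E_\alpha,E_\beta]^*f$. These terms add up to $Yf$, where
\[Y=\frac12\sum_{E_\alpha\in\kk,\,E_\beta\in\mm}\RR(E_\alpha,E_\beta)[E_\alpha,E_\beta]^*.\]

The remaining terms equal $\frac12\langle\RR|_\mm,Q\rangle$, where $Q$ is the symmetric form on $\mm$ with $Q(X,X)=X^*X^*f$. Since $[X,\omega]=-cJX$,
\begin{align*}
Q(X,X)&=2\WW([X,\omega],[X,\omega])+2\WW([X,[X,\omega]],\omega)\\
&=2c^2\,\WW(JX,JX)-2c\,\WW([X,JX],\omega).
\end{align*}
The bracket $[X,JX]$ does not change when $X$ is replaced by $JX$. Therefore $Q''=-2c^2\WW''$, and by Lemma \ref{square},
\[\tfrac12\langle\RR|_\mm,Q\rangle=\tfrac12\langle\RR',Q\rangle+\tfrac12\langle\RR'',Q''\rangle=\tfrac12\langle\RR',Q\rangle-c^2|\WW''|^2.\]
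Substituting this into (\ref{full}) proves (\ref{frameeq}).
\end{proof}

\begin{remark}
\label{elliptic}
We have $\RR'\geq0$ if and only if $\RR(Z,\bar Z)\geq0$ for all $Z\in\mm^+$. In case (I), this holds on all of $P$ exactly when $g$ is weakly PIC1, by (\ref{pic1}). In case (II) with $n\in\{4,6\}$, every element of $\wedge^2V^+$ is decomposable, because $\dim V^+\leq3$. So there $\RR'\geq0$ whenever $g$ is weakly PIC.
\end{remark}

\section{\textbf{Rigidity Theorems}}
\label{rigidity}

\subsection{Estimates}
The first lemma is due to Li and Petersen \cite[Section 3]{lp}. We include its proof for completeness.

\begin{lemma}
\label{bracket}
Let $L\in\wedge^2$ be a unit vector.
\begin{enumerate}
\item If $X_1,\dots,X_l$ are orthonormal, then $\sum_s|[L,X_s]|^2\leq\min\{2l,l+2\}$.
\item Let $U\subset\wedge^2$ be a subspace containing $L$, and let $B:U\to U^\perp$ be $\ad_L$ followed by orthogonal projection. Then $|B|^2\leq\dim U$.
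\end{enumerate}
\end{lemma}
\begin{proof}
Write $L=\sum_j a_je_{2j-1}\wedge e_{2j}$ with $a_j\geq0$ and $\sum_j a_j^2=1$. The only eigenvalues of $-\ad_L^2$ that can exceed $1$ are the numbers $(a_i+a_j)^2\leq2$, and each pair $i<j$ contributes twice. So (1) follows once we show
\[\sum_{i<j}\big((a_i+a_j)^2-1\big)_+\leq1.\]
Two pairs with $a_i+a_j>1$ cannot be disjoint, since each has $a_i^2+a_j^2>\frac12$. Hence these pairs form a star or a triangle. For a star with center $i$ and $m$ edges, use $(a_i+a_j)^2\leq(m+1)(a_i^2/m+a_j^2)$; the sum is at most $(m+1)-m$. For a triangle, use $(a_i+a_j)^2\leq2a_i^2+2a_j^2$; the sum is at most $4-3$.

For (2), the rank $r$ of $B$ is less than $\dim U$, because $BL=0$. Apply (1) to the union of orthonormal bases of $(\ker B)^\perp\subset U$ and $\mathrm{im}\,B\subset U^\perp$. As $\ad_L$ is skew-adjoint, this gives $|B|^2+|B^*|^2\leq2r+2\leq2\dim U$.
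\end{proof}

Now fix an orthogonal decomposition $\mathbb R^n=V_1\oplus\dots\oplus V_r$. We call the subspaces $V_i\wedge V_j$, $i\leq j$, the \emph{blocks} of $\wedge^2$.

\begin{lemma}
\label{different}
If the unit vectors $\xi,\eta$ lie in different blocks, then $|[\xi,\eta]|\leq1$.
\end{lemma}
\begin{proof}
After exchanging $\xi$ and $\eta$ if necessary, $\eta\in V_i\wedge V_j$, where $j$ is not an index of the block of $\xi$. Then $\xi$ annihilates $V_j$ and has image in $V_j^\perp$. If $i=j$, the bracket vanishes. Otherwise write $\eta=\sum_px_p\wedge y_p$, with $\{y_p\}$ an orthonormal basis of $V_j$ and $x_p\in V_i$. Then $[\xi,\eta]=\sum_p\xi x_p\wedge y_p$. The operator norm of $\xi$ on $\mathbb R^n$ is at most $1$, so
\[|[\xi,\eta]|^2=\sum_p|\xi x_p|^2\leq\sum_p|x_p|^2=1.\qedhere\]
\end{proof}

For $r=1$ the next statement is \cite[Proposition 3.1]{lp}, and we follow the scheme of that proof. The new point is the estimate (\ref{cut}) in the presence of other blocks.

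\begin{proposition}
\label{ordered}
Let $T$ be a symmetric operator on $\wedge^2$ that preserves every block. Let $\{\eta_a\}$ be an orthonormal eigenbasis adapted to the blocks, with eigenvalues $\mu_a$. Let $I$ be a set of $l$ indices from a single block, such that $\mu_i\leq\mu_a$ whenever $i\in I$ and $a\notin I$ belongs to that block. Then
\[\sum_{i\in I}|D_{\eta_i}T|^2\leq6\,l\,|T|^2.\]
\end{proposition}
\begin{proof}
We may assume $l\geq1$. Define
\[K_{ab}=\sum_{i\in I}\langle[\eta_i,\eta_a],\eta_b\rangle^2,\quad d_a=\sum_bK_{ab},\quad\mathcal E(x)=\sum_{a<b}K_{ab}(x_a-x_b)^2.\]
The matrix $K$ is symmetric with zero diagonal. Since $(D_XT)(\eta_a,\eta_b)=(\mu_b-\mu_a)\langle[X,\eta_a],\eta_b\rangle$, the sum to be estimated is $2\mathcal E(\mu)$.

Put $p=\min\{2l,l+2\}$ and $q=\max\{l,2l-2\}$, so that $p+q=3l$. Write $\mu=\mu^+-\mu^-$ for the positive and negative parts. Lemma \ref{bracket}(1) with $L=\eta_a$ gives $d_a\leq p$. Hence
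\begin{equation}
\label{plus}
\mathcal E(\mu^+)\leq\sum_ad_a(\mu_a^+)^2\leq p\,|\mu^+|^2.
\end{equation}

For $t>0$ let $G_t=\{a:\mu_a<-\sqrt t\}$. We claim that
\begin{equation}
\label{cut}
\sum_{a\in G_t,\ b\notin G_t}K_{ab}\leq q\,\#G_t.
\end{equation}

\textbf{Case 1:} $I\subset G_t$. Apply Lemma \ref{bracket}(2) to $U=\mathrm{span}\{\eta_a:a\in G_t\}$ and $L=\eta_i$, for each $i\in I$. The left side of (\ref{cut}) is at most $l\,\#G_t$.

\textbf{Case 2:} some $i\in I$ is not in $G_t$. Let $a\in G_t$. If $a$ belongs to the block of $I$, then $\mu_a<\mu_i$, and so $a\in I$. One of the $l$ brackets in $d_a$ then vanishes, and $d_a\leq2(l-1)$. If $a$ belongs to another block, then $d_a\leq l$ by Lemma \ref{different}. Either way $d_a\leq q$, which proves (\ref{cut}).

For $x,y\geq0$ we have $(x-y)^2\leq|x^2-y^2|$. Therefore,
\begin{align*}
\mathcal E(\mu^-)&\leq\sum_{a<b}K_{ab}\big|(\mu_a^-)^2-(\mu_b^-)^2\big|=\int_0^\infty\sum_{a\in G_t,\ b\notin G_t}K_{ab}\,dt\\
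&\leq q\int_0^\infty\#G_t\,dt=q\,|\mu^-|^2.
\end{align*}
Since $\sqrt{\mathcal E}$ is a seminorm, this and (\ref{plus}) yield
\[\mathcal E(\mu)\leq\big(\sqrt p\,|\mu^+|+\sqrt q\,|\mu^-|\big)^2\leq(p+q)|\mu|^2=3l|T|^2.\qedhere\]
\end{proof}

\subsection{The eigenvalue condition}

\begin{proof}[Proof of Theorem \ref{bochner}]
Fix a point, and let $V_1,\dots,V_r$ be the eigenspaces of $A$ there. By Lemma \ref{blocks}, $\RR$ preserves each block. Since $A\circ g$ is a scalar on each block, $\RR$ and $\WW$ have a common orthonormal eigenbasis $\eta_1,\dots,\eta_N$ adapted to the blocks, where $N=\binom n2$. Number it so that the eigenvalues $\lambda_a$ of $\RR$ are nondecreasing.

Within a block, the eigenvalues of $\RR$ and $\WW$ differ by a constant. Hence $\{1,\dots,l\}$ meets each block in a set $I$ to which Proposition \ref{ordered} applies, with $T=\WW$. Put $w_a=|D_{\eta_a}\WW|^2$ and $s_l=w_1+\dots+w_l$. Summing over the blocks, and using (\ref{casimir}) with $4(n-1)=6k$, we get
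\[s_l\leq6\min\{l,k\}|\WW|^2,\qquad s_N=6k|\WW|^2.\]
Summation by parts gives
\begin{align*}
\sum_a\lambda_aw_a&=\lambda_Ns_N-\sum_{l<N}(\lambda_{l+1}-\lambda_l)s_l\\
&\geq6|\WW|^2\Big(k\lambda_N-\sum_{l<N}(\lambda_{l+1}-\lambda_l)\min\{l,k\}\Big)=6\,\Sigma_k(\RR)|\WW|^2.
\end{align*}
By Lemma \ref{laplace}, $\frac12\Delta|\WW|^2=|\nabla\WW|^2+\frac12\sum_a\lambda_aw_a$, and the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} under (b)]
Integrating Theorem \ref{bochner} gives $\nabla\WW=0$. A Riemannian metric with parallel Weyl tensor is locally symmetric or locally conformally flat \cite[Theorem 2]{dr}. Since $\Rc\geq0$, Lemma \ref{lcf} completes the proof.
\end{proof}

\subsection{The isotropic conditions}
We use the following version of Bony's maximum principle \cite{bony}.

\begin{lemma}[Brendle--Schoen {\cite[Proposition 4]{bs}}]
\label{bony}
Let $X_1,\dots,X_m$ be smooth vector fields on an open subset of Euclidean space. Let $\phi\geq0$ be smooth, and suppose that for some constant $C>0$,
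\[\sum_jD^2\phi(X_j,X_j)\leq-C\inf_{|\xi|\leq1}D^2\phi(\xi,\xi)+C|D\phi|+C\phi.\]
Let $\gamma$ be a smooth path with $\gamma'(s)=\sum_jc_j(s)X_j(\gamma(s))$ for smooth functions $c_j$. If $\phi$ vanishes at the initial point of $\gamma$, then it vanishes along $\gamma$.
\end{lemma}

\begin{proposition}
\label{generic}
Let $(M^n,g)$, $n\geq4$, be closed, with harmonic Weyl curvature and restricted holonomy group $SO(n)$. Suppose that $g$ is weakly PIC1, or that $n\in\{4,6\}$ and $g$ is weakly PIC. Then $\WW\equiv0$.
\end{proposition}
\begin{proof}
Take $\omega$ of type (I) under the first assumption and of type (II) under the second. By Remark \ref{elliptic}, $\RR'\geq0$ on $P$. Let $f=\WW(\omega,\omega)$ attain its maximum at $u_0\in P$, and put $\phi=f(u_0)-f\geq0$. Theorem \ref{frame} gives
\[\sum_iH_iH_i\phi\leq-\frac12\sum_{E_\alpha,E_\beta\in\mm}\RR'(E_\alpha,E_\beta)E_\alpha^*E_\beta^*\phi-Y\phi.\]
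In a relatively compact chart of $P$ the coefficients are bounded. Since $\RR'\geq0$, the hypothesis of Lemma \ref{bony} holds there with $X_j=H_j$. So the zero set of $\phi$ is invariant under parallel transport. By the holonomy assumption,
\begin{equation}
\label{orbit}
f(u_0h)=f(u_0)\quad\text{for all }h\in SO(n).
\end{equation}

An $SO(n)$-invariant Weyl tensor has constant sectional curvature and is trace free, so it is zero. Hence, for every $u\in P$, the function $h\mapsto f(uh)$ has mean zero on $SO(n)$. By (\ref{orbit}), $\max f=0$. Using the mean-zero property again, we conclude that $f\equiv0$.

Finally, the tensors $W\in\mathfrak W$ with $W(h\omega,h\omega)=0$ for all $h\in O(n)$ form a submodule. It does not contain the Weyl tensor of $\mathbb{CP}^2$, extended by zero to $\mathbb R^n$. As $\mathfrak W$ is irreducible, the submodule is zero. Thus $\WW\equiv0$.
\end{proof}

For the other holonomy groups, weakly PIC suffices in every dimension.

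\begin{proposition}
\label{special}
Let $(M^n,g)$, $n\geq4$, be closed and weakly PIC, with harmonic Weyl curvature. If its restricted holonomy group is not $SO(n)$, then it is locally symmetric.
\end{proposition}
\begin{proof}
\textbf{Case 1:} $M$ is locally irreducible. By Berger's classification \cite[Chapter 10]{besse}, $g$ is locally symmetric, Einstein, or locally K\"ahler. In the K\"ahler case, with complex structure $J_0$, the tensor $\Theta=\nabla A$ is totally symmetric. It is unchanged when $J_0$ is applied to two of its arguments. Thus
\[\Theta(x,y,z)=\Theta(x,J_0y,J_0z)=-\Theta(J_0x,J_0y,z)=-\Theta(x,y,z).\]
So $\Rc$ is parallel, and $g$ is Einstein by irreducibility. A closed weakly PIC Einstein manifold is locally symmetric by \cite[Theorem 1]{brendle}.

\textbf{Case 2:} the universal cover $\widetilde M$ is a nontrivial product. Let $x,y$ be unit vectors tangent to different factors. The Codazzi equation gives
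\[-\frac{y(\SS)}{2(n-1)(n-2)}=(\nabla_yA)(x,x)=(\nabla_xA)(y,x)=0.\]
So $\SS$ is constant and $\Rc$ is Codazzi. Hence every de Rham factor has harmonic curvature, and in particular constant scalar curvature. It suffices to show that each non-flat irreducible factor $N^d$ is symmetric. This is clear if $d=2$, so let $d\geq3$.

Let $e$ be a unit vector orthogonal to $N$, and let $e_1,e_2,\dots$ be tangent to $N$. The frames $\{e_1,e_2,e_3,e\}$ show that $N$ has nonnegative Ricci curvature. If $d\geq4$, the frames $\{e_1,e_2,e_3,te_4+\sqrt{1-t^2}\,e\}$ show that $N$ is weakly PIC1.

A subgroup of finite index in the deck group preserves the de Rham factors, so the isometry group of $N$ acts cocompactly. If $N$ were noncompact, it would therefore contain a line, and it would split by \cite{cg}. Hence $N$ is closed.

If $d\geq4$ and the holonomy of $N$ is not $SO(d)$, Case 1 applies. Otherwise $N$ is locally conformally flat: by Proposition \ref{generic} if $d\geq4$, and because its Schouten tensor is Codazzi if $d=3$. Since its scalar curvature is constant, $N$ is symmetric by Lemma \ref{lcf}.
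\end{proof}

\begin{proof}[Proof of Theorem \ref{main} under (a), and of Theorem \ref{six}]
In both cases $g$ is weakly PIC. By Propositions \ref{generic} and \ref{special}, it is locally conformally flat or locally symmetric. This proves Theorem \ref{six}. Under (a) we also have $\Rc\geq0$, and Lemma \ref{lcf} gives Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{harmonic}]
By Theorem \ref{main}, we may assume that $g$ is locally conformally flat. Since $\Rc\geq0$ and $\SS$ is constant, Lemma \ref{lcf} applies.
\end{proof}

\section{\textbf{Appendix}}
\label{appendix}
The examples below are algebraic curvature tensors, not closed manifolds. Let $F_m$ be the curvature tensor of $\mathbb{CP}^m$, with sectional curvatures in $[1,4]$, and let $W_m$ be its Weyl part. We extend both by zero to $\mathbb R^n$, and $W_m$ remains trace free. The image of $F_m$ lies in $\mathfrak u(m)$, which annihilates $W_m$. So
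\begin{equation}
\label{fs}
\mathcal K_{F_m}W_m=0.
\end{equation}

\subsection{Comparison of the hypotheses}
Let $n\geq5$, and let $\Pi$ be the projection onto $\wedge^2\mathbb R^4$. On $\wedge^2\mathbb R^4$, the tensor $F_2=2\Pi+W_2$ has eigenvalues $6,0,0,2,2,2$.

The tensor $5\Pi-F_2$ is weakly $1/4$-pinched on $\mathbb R^4$. It therefore has nonnegative complex sectional curvature on $\mathbb R^n$, and satisfies (a). Its eigenvalues are $-1,3,3,3,5,5$, together with $\binom n2-6$ zeros. So it is not $k$-nonnegative for any $k\leq\binom n2-5$, and (b) fails.

Next consider $R=\Id+tW_2$ with $t>0$; compare the sharpness example in \cite{lp}. For $2\leq k\leq\binom n2-1$, we have $\Sigma_k(R)=k-4t$. By (\ref{casimir}) and (\ref{fs}),
\[\mathcal K_RW_2=\big(2(n-1)-12t\big)W_2.\]
For $t=\frac{n-1}{6}$, condition (b) holds. But the smallest value of (\ref{pic}) on isotropic planes is $4-8t<0$, so (a) fails. For any $k>\frac{2(n-1)}{3}$, a slightly larger $t$ gives a $k$-nonnegative tensor with negative Bochner term.

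\subsection{Isotropic curvature in odd dimensions}
\label{odd}
Let $n=2m+1\geq5$. Let $\Pi_1$ and $\Pi_2$ be the projections onto $\wedge^2\mathbb R^{2m}$ and $\mathbb R^{2m}\wedge e_n$. Both have zero Weyl part. For $0<\epsilon<\frac1{2(n-2)}$, put
\[R=F_m+2\epsilon^2\,\Pi_1-\epsilon\,\Pi_2.\]

Every isotropic plane is represented by a frame $\{v_1,v_2,v_3,tv_4+\sqrt{1-t^2}\,e_n\}$, with $v_1,\dots,v_4$ orthonormal in $\mathbb R^{2m}$ and $t\in[0,1]$. Since $|F_m(v_1,v_2,v_3,v_4)|\leq2$, its isotropic curvature is at least
\[2(1-t)^2+4\epsilon^2(1+t^2)-2\epsilon(1-t^2)\geq2(1-t-\epsilon)^2+2\epsilon^2>0.\]
So $R$ has positive isotropic curvature.

On the other hand, the Weyl part of $R$ is $W_m$. Applying (\ref{casimir}) in dimensions $n-1$ and $n$ gives $\mathcal K_{\Pi_1}W_m=2(n-2)W_m$ and $\mathcal K_{\Pi_2}W_m=2W_m$. With (\ref{fs}),
\[\mathcal K_RW_m=-2\epsilon\big(1-2(n-2)\epsilon\big)W_m,\]
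which is a negative multiple of $W_m$. The tensor $R$ also has the block structure of Lemma \ref{blocks}. In odd dimensions, therefore, positive isotropic curvature does not give the Bochner term a sign, even with that structure taken into account.

\end{document}
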